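# Strands for quandle products: a short proof that their Cayley graphs are quasi-median

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genevois proved that the Cayley graph of a quandle product of groups, with respect to the union of its factors, is quasi-median. We give a short self-contained proof. We show that every quandle product permutes a set of "strands", as a cactus group does; a strand is just a pair of indices. Labelling each letter of a word by the strands it involves turns twisted commutations into ordinary ones. This identifies the Cayley graph with a convex subgraph of the Cayley graph of a graph product. As a by-product, all trickle groups on finite graphs are linear.

## 1. Introduction

### The theorem

The following definitions are from [G]. An *oposet* is a poset $(I,\le)$ with a symmetric relation $\perp$ such that orthogonal elements are incomparable, and $i\le k\perp l$ implies $i\perp l$. Write $k\sim l$ if $k<l$, $l<k$ or $k\perp l$.

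A *quandle system* consists of an oposet, non-trivial groups $G_k$ $(k\in I)$, and a left action $\triangleright$ of each $G_k$ on $E_k=\bigsqcup_{i<k}G_i$. Each $a\in G_k$ must map each $G_i$ with $i<k$ isomorphically onto a factor, denoted $G_{a\triangleright i}$. There are two axioms.

* **(A1)** The action of $G_k$ on $\{i:i<k\}$ preserves $\le$ and $\perp$.
* **(A2)** $b\triangleright(a\triangleright x)=(b\triangleright a)\triangleright(b\triangleright x)$ whenever $k<l$, $a\in G_k$, $b\in G_l$ and $x\in E_k$.

We extend the action of $G_k$ to $E=\bigsqcup_{i\in I}G_i$ by letting it fix everything outside $E_k$. The *quandle product* $Q$ is the free product of the $G_k$ modulo the relations
$$ba=(b\triangleright a)\,b\qquad(a\in G_k,\ b\in G_l,\ \ k<l\text{ or }k\perp l).\tag{R}$$
For $k\perp l$ this says $ba=ab$. In [G] the relation is written $ab=b(b*a)$, so $*$ is to be read as a right action, and $b\triangleright a=b^{-1}*a$.

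A connected graph is *quasi-median* if it has no induced $K_{2,3}$, no induced $K_4^-$ (that is, $K_4$ minus an edge), and satisfies the following conditions for all vertices $o$ and $x\ne y$ with $d(o,x)=d(o,y)=n$.

* **(TC)** If $x,y$ are adjacent, they have a common neighbour at distance $n-1$ from $o$.
* **(QC)** If $x,y$ are non-adjacent and have a common neighbour at distance $n+1$ from $o$, they have one at distance $n-1$.

This is one of the standard equivalent definitions [BMW], and it is the one ultimately verified in [G]. A *prism* is a subgraph that is a Cartesian product of maximal complete subgraphs. The *cubical dimension* is the supremum of the number of factors of a prism.

**Theorem A** (Genevois [G, Theorems 1.1 and 4.12]). *For every quandle system, the graph $X=\mathrm{Cay}(Q,\bigcup_k G_k)$ is quasi-median. Its cubical dimension is at most*
$$\sup\{n:\text{there are }k_1,\dots,k_n\in I\text{ with }k_s\sim k_t\text{ for all }s\ne t\}.$$

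There is no finiteness or holonomy assumption.

### Previous work

The only proof of Theorem A that I know is the original one, which has four stages.

1. A normal form theorem for $Q$ is proved using a rewriting system on commutation classes of words (termination, critical pairs, Newman's lemma).
2. The 3-cycles and induced 4-cycles of $X$ are classified.
3. A prism condition and a 3-cube condition are checked case by case.
4. The local-to-global theorem of Brešar, Chalopin, Chepoi, Gologranc and Osajda [BCCGO] is applied.

Genevois had earlier treated graph products [G17, Proposition 8.2] and cactus groups [G25].

For cactus groups there is also a useful combinatorial device. Mostovoy [M] records which strands meet at each crossing of a cactus diagram, and obtains an injective map to a right-angled Coxeter group. Yu [Y] extended this to other Coxeter types. Bellingeri, Chemin and Lebed [BCL, §2] viewed the map as a cocycle and used it to pull back reductions of words. These arguments start from a given symmetric or Coxeter group, and the definition of a quandle product provides no such group. Genevois realises every oposet by sets [G, Lemma 2.2], but without an action of $Q$. He asks in [G, §9] whether the action on strands can be generalised.

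### What is new

The new ingredient is Lemma 2, which constructs strands for an arbitrary quandle product. The device of [M, Y, BCL] then applies, and gives the following stronger statement.

**Theorem B.** *There are a graph product $P$ of copies of the factors $G_k$, an action $\triangleright$ of $Q$ on $P$ by automorphisms, and a map $c:Q\to P$ with*
$$c(gh)=c(g)\,(g\triangleright c(h)),$$
*such that $c$ embeds $X$ isometrically as a convex subgraph of the Cayley graph of $P$ with respect to its vertex groups. If $I$ is finite, $P$ has finitely many vertex groups.*

Theorem A follows at once, and none of the four stages above is needed. The proof occupies §§2–3. It uses two standard facts about ordinary graph products. We prove these in §4, so the proofs of Theorems A and B rely on no outside result. Section 5 gives two further applications.

### Words and graph products

The *graph product* $P$ of groups $A_v$, indexed by the vertices of a simplicial graph, is their free product modulo $[A_v,A_{v'}]=1$ for adjacent $v,v'$. Let $Y=\mathrm{Cay}(P,\bigcup_v A_v)$.

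In $Q$ or in $P$, a *letter* is a non-trivial element of a factor, and its *type* is the index of that factor. There are two kinds of *move* on words.

* A *merge* replaces two consecutive letters of the same type by their product, which is omitted if trivial.
* A *swap* in $P$ transposes two consecutive letters of adjacent types. A *swap* in $Q$ replaces one side of (R) by the other.

In $Q$, a swap applies to consecutive letters $x,y$ of types $k,l$ exactly when $k\sim l$. (If $k<l$, take $b=y$ and $a=y^{-1}\triangleright x$.) In both groups, two words represent the same element exactly when they are related by moves and their inverses. We write $|g|$ for the length of a shortest word for $g$, which is the distance from $1$ to $g$.

**Fact 1** (Green [Gr]). *In a graph product, a word that is not shortest can be shortened by moves. Two shortest words for the same element differ by swaps.*

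**Fact 2** ([G17]). *The graph $Y$ is quasi-median.*

## 2. Strands

**Lemma 1.** *Suppose each $G_k$ acts on a set $Z$, fixing every point outside a subset $Z_k$. Assume that:*

* **(a)** *if $k\perp l$, then $Z_k\cap Z_l=\emptyset$;*
* **(b)** *if $k<l$, $a\in G_k$ and $b\in G_l$, then $b\triangleright Z_k=Z_{b\triangleright k}$, and $b\triangleright(a\triangleright z)=(b\triangleright a)\triangleright(b\triangleright z)$ for all $z\in Z_k$.*

*Then these actions extend to an action of $Q$.*

*Proof.* Permutations with disjoint supports commute. The identity in (b) also holds for $z\notin Z_k$, since both sides then equal $b\triangleright z$. So the relations (R) hold. ∎

Apply this to $Z=E$ and $Z_k=E_k$. Condition (a) holds because $i<k\perp l$ implies $i\perp l$, which excludes $i<l$. Condition (b) follows from (A1) and (A2). Hence $Q$ acts on $E$, mapping factors isomorphically onto factors. In particular, **$Q$ acts on the set $I$**.

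This action need not preserve $\le$ or $\perp$. The next lemma converts these relations into inclusion and disjointness, which every permutation preserves.

**Lemma 2.** *There are a set $\Omega$ with an action of $Q$, finite if $I$ is finite, and subsets $U_k\subseteq\Omega$ $(k\in I)$ such that:*

1. *$U_k\subseteq U_l$ if and only if $k\le l$, and $U_k\cap U_l=\emptyset$ if and only if $k\perp l$;*
2. *$G_k$ fixes every point outside $U_k$;*
3. *$b\triangleright U_k=U_{b\triangleright k}$ whenever $k<l$ and $b\in G_l$.*

*Proof.* Let $\Omega$ be $I\times I$ with $(i,j)$ and $(j,i)$ identified whenever $i\not\perp j$. Write $[i,j]$ for the class of $(i,j)$, and put
$$U_k=\{[i,j]: i\le k,\ j\in I\}.$$

Clearly $k\le l$ implies $U_k\subseteq U_l$. Conversely, $[k,k]\in U_l$ implies $k\le l$. If $k\not\perp l$, then $[k,l]=[l,k]$ lies in $U_k\cap U_l$. If $k\perp l$, then any $i\le k$ and $i'\le l$ are orthogonal, so a pair $(i,j)$ is neither equal to nor identified with a pair $(i',j')$. This proves (1).

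Let $a\in G_k$ fix every point outside $U_k$, and act on $U_k$ by
$$a\triangleright[i,j]=[a\triangleright i,\ a\triangleright j]\qquad(i\le k).$$
This is well defined. Indeed, if a point has two such representatives $(i,j)$ and $(j,i)$, then $i,j\le k$ and $i\not\perp j$. By (A1), and since $a$ fixes $k$, we get $a\triangleright i\not\perp a\triangleright j$, so the two results agree. As $a\triangleright i\le k$, the formula defines an action of $G_k$, and (2) holds.

Let $k<l$ and $b\in G_l$. Then $b$ permutes $I$ and maps $\{i:i\le k\}$ onto $\{i:i\le b\triangleright k\}$, which gives (3). For $a\in G_k$ and $z=[i,j]$ with $i\le k$, both $b\triangleright(a\triangleright z)$ and $(b\triangleright a)\triangleright(b\triangleright z)$ are computed coordinatewise. They agree because $Q$ acts on $I$. Lemma 1, with $Z_k=U_k$, now gives the action of $Q$ on $\Omega$. ∎

## 3. Proof of Theorems A and B

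Form a graph whose vertices are the pairs $(U,i)$ with $U\subseteq\Omega$ and $i\in I$. Join $(U,i)$ to $(W,j)$ if $i\ne j$ and the sets $U,W$ are nested or disjoint. Let $P$ be the graph product with vertex group $\{U\}\times G_i\cong G_i$ at $(U,i)$. The graph is finite if $I$ is.

The formula
$$g\triangleright(U,x)=(g\triangleright U,\ g\triangleright x)$$
maps vertex groups isomorphically onto vertex groups and preserves adjacency. So $Q$ acts letter by letter on the words of $P$, carrying moves to moves. It therefore acts by automorphisms on $P$ and on its Cayley graph $Y$.

For $a\in G_k$ put $\hat a=(U_k,a)$. For letters $a\in G_k$ and $b\in G_l$ we have:

* **(H1)** The types of $\hat a$ and $\hat b$ are equal if and only if $k=l$, and adjacent if and only if $k\sim l$.
* **(H2)** If $k=l$ or $k\sim l$, then $b\triangleright\hat a=\widehat{b\triangleright a}$.

Property (H1) is Lemma 2(1). For $k<l$, property (H2) is Lemma 2(3). In the remaining cases $b\triangleright a=a$, and $b$ preserves $U_k$ because $U_l$ is contained in $U_k$ or disjoint from it.

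Define the *reading* of a word of $Q$ to be the following word of $P$, of the same length:
$$r(a_1\cdots a_n)=t_1\cdots t_n,\qquad t_m=(a_1\cdots a_{m-1})\triangleright\hat a_m .$$

**Lemma 3.** *A move applies at two consecutive positions of a word $w$ if and only if a move of the same kind applies at those positions of $r(w)$. If the first move produces $w'$, the second produces $r(w')$.*

*Proof.* A move does not change the product in $Q$ of the two letters involved, so it does not change the readings of the other letters. Since the action of $Q$ carries moves to moves, we may assume that $w=xy$ has just two letters.

By (H2), $x$ fixes $\hat x$, so $r(xy)=x\triangleright(\hat x\,\hat y)$. The first assertion now follows from (H1).

If $x,y$ have the same type, then $r(xy)=\hat x\,\hat y$ by (H2), and the two merges correspond. For a swap, take $a,b$ as in (R) and put $a'=b\triangleright a$. The type of $a'$ is below or orthogonal to that of $b$, so $a'\triangleright b=b$. By (H2),
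$$r(b\,a)=\hat b\ \widehat{a'}\qquad\text{and}\qquad r(a'\,b)=\widehat{a'}\ \hat b,$$
and these words differ by a swap. ∎

**Proof of Theorem B.** By Lemma 3, $r$ induces a map $c:Q\to P$. The definition of $r$ gives $c(gh)=c(g)(g\triangleright c(h))$. Thus the automorphism $p\mapsto c(g)(g\triangleright p)$ of $Y$ sends $c(h)$ to $c(gh)$ for every $h$. It therefore suffices to prove that $|c(h)|=|h|$, and that every geodesic from $1$ to $c(h)$ lies in $c(Q)$.

Let $w$ be a shortest word for $h$. If $r(w)$ were not shortest, it could be shortened by moves (Fact 1), and then so could $w$ (Lemma 3). Hence $|c(h)|=|h|$.

Every shortest word for $c(h)$ is obtained from $r(w)$ by swaps (Fact 1), so it is itself a reading (Lemma 3). A prefix of a reading is a reading. Hence the corresponding geodesic lies in $c(Q)$. ∎

**Proof of Theorem A.** A convex subgraph of a quasi-median graph is quasi-median. Indeed, it contains no forbidden induced subgraph, and the vertex supplied by (TC) or (QC) lies on a geodesic from $o$ to $x$. So $X$ is quasi-median by Theorem B and Fact 2.

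Now take a prism of $X$ with at least $n$ factors, translated to contain $1$. It gives letters $a_1,\dots,a_n$ such that any two of the edges $\{1,a_s\}$ lie in an induced 4-cycle. For $s\ne t$, the vertices $c(a_s)=\hat a_s$ and $c(a_t)=\hat a_t$ of $Y$ are then joined by two geodesics of length two. By Fact 1, the word $\hat a_s^{-1}\hat a_t$ admits a swap. By (H1), the types of $a_1,\dots,a_n$ are pairwise related by $\sim$. ∎

## 4. The two facts about graph products

This section is standard, and is included to make the proof complete. The first argument is van der Waerden's permutation trick.

**Proof of Fact 1.** Call two words *equivalent* if they differ by swaps. Say that a word *ends in* a vertex $v$ if it has a letter of type $v$ followed only by letters of types adjacent to $v$. That letter is unique and can be swapped to the end. A swap changes neither this property, nor the letter, nor the class of the word left by deleting the letter.

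Call a word *reduced* if no two letters of the same type $v$ are separated only by letters (possibly none) of types adjacent to $v$. This property is also unchanged by swaps, and a non-reduced word can be shortened by moves. These remarks give the following statement, for each vertex $v$.

> $(*)$ Every reduced word is equivalent to a word $ua$, where $u$ is reduced and does not end in $v$, and $a\in A_v$ (omitted if trivial). The element $a$ and the class of $u$ are unique. Every word of this form is reduced.

So $A_v$ acts on the right on the classes of reduced words, by multiplying $a$.

Let $v'$ be adjacent to $v$. Appending a letter of one of these two types does not affect whether a word ends in the other. By $(*)$ applied twice, each class has representatives $uaa'$ and $ua'a$, where $a\in A_v$, $a'\in A_{v'}$, and $u$ ends in neither vertex. The two actions change $a$ and $a'$ separately, so they commute.

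Hence $P$ acts on the classes of reduced words. A reduced word sends the empty class to its own class, so reduced words for the same element are equivalent. In particular they have the same length, and the reduced words are exactly the shortest ones. ∎

**Proof of Fact 2.** By homogeneity we may take $o=1$.

(TC) Let $x^{-1}y\in A_v$. By $(*)$, the elements $x$ and $y$ have reduced words $ua$ and $ua'$ with $a\ne a'$ in $A_v$. Since $|x|=|y|$, neither $a$ nor $a'$ is trivial. So $u$ is the required neighbour.

(QC) Let the common neighbour at distance $n+1$ be $xa=yb$, where $a,b$ are letters. Let $w,w'$ be shortest words for $x,y$. Then $wa$ and $w'b$ are reduced and equivalent. As $x\ne y$, uniqueness in $(*)$ shows that $a$ and $b$ have different types. The word $wa$ ends in the type of $b$, with $b$ as the corresponding letter. So the two types are adjacent, and $w$ is equivalent to some word $ub$. Then $x=ub$ and $y=ua$, and $u$ is the required neighbour.

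Finally, by Fact 1, two vertices $p$ and $pab$ at distance two have at most two common neighbours. If there are two, they are $pa$ and $pb$, which are non-adjacent because the word $a^{-1}b$ is reduced. This excludes induced copies of $K_{2,3}$ and $K_4^-$. ∎

## 5. Two further applications

### The semidirect decomposition

The main algebraic result of [G] is deduced there from Theorem A and the theory of groups acting on quasi-median graphs. The action of $Q$ on $E$ gives it directly.

Let $M$ be the set of minimal elements of $I$. By (A1), the action of $Q$ preserves $M$, so the quandle system restricts to $I\setminus M$. Let $H$ be the resulting quandle product. It acts on $E$ through the natural map $H\to Q$.

**Theorem C** ([G, Theorem 6.1 and Corollary 6.2]). *We have $Q\cong N\rtimes H$, where $N$ is the normal closure of the $G_i$ with $i\in M$. The group $N$ is a graph product of copies of these $G_i$, and $H$ permutes its vertex groups. Hence, if $I$ is finite, $Q\cong N_1\rtimes(N_2\rtimes(\cdots\rtimes N_m))$, where each $N_s$ is a graph product of copies of factors.*

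*Proof.* Take a group $\{h\}\times G_i$ for each $h\in H$ and $i\in M$. Glue these groups along the isomorphisms
$$(hb,a)\longmapsto(h,\ b\triangleright a)\qquad(a\in G_i,\ b\in G_l,\ l\notin M,\ l\sim i).$$
The element $h\triangleright a\in E$ is an invariant of the gluing, so $(h,a)$ is never identified with $(h,a')$ for $a\ne a'$. The result is therefore a disjoint union of groups. Each $\{h\}\times G_i$ maps isomorphically onto one of them, say $A_{h,i}$, and $A_{h,i}\ne A_{h,j}$ for $i\ne j$.

Let $N$ be the graph product of these groups, with an edge between $A_{h,i}$ and $A_{h,j}$ whenever $i\perp j$. The group $H$ acts on $N$ by left multiplication on the first coordinate.

By (R), the formulas $(h,a)\mapsto hah^{-1}$ and $h\mapsto h$ define a homomorphism $N\rtimes H\to Q$. In the other direction, send a letter $a$ of minimal type to $(1,a)$, and every other letter to itself in $H$. A relation (R) is then respected: by the definition of $H$ if neither type is minimal, by the gluing if exactly one is, and by the edges if both are. The two homomorphisms are mutually inverse on generators. The last assertion follows by induction on $|I|$. ∎

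### Residual finiteness and linearity

The *holonomy group* at $i$, defined in [G, §2.3], is in our terms the image in $\mathrm{Aut}(G_i)$ of the stabiliser of $i$ in $Q$.

**Corollary D.** *Suppose that $I$ and all the holonomy groups are finite. Then a finite-index subgroup of $Q$ embeds in a graph product of finitely many copies of the factors. In particular, $Q$ is residually finite if its factors are. Every quandle product of finitely many cyclic groups is linear.*

*Proof.* By the hypotheses, the kernel $K$ of the action of $Q$ on $\Omega\sqcup E$ has finite index. It acts trivially on $P$, so $c|_K$ is an injective homomorphism by Theorem B.

Graph products of residually finite groups are residually finite [Gr, HW], and graph products of finitely many cyclic groups are linear [HW]. Both properties pass to subgroups and to finite-index overgroups. For cyclic factors the holonomy groups are automatically finite. ∎

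This answers the residual finiteness question of [G, §9]. The trickle groups of Bellingeri, Godelle and Paris [BGP] are quandle products of cyclic groups, one for each vertex of the defining graph [G, Theorem 1.4]. So every trickle group on a finite graph is linear and residually finite. For finite graphs, this answers the first part of Question (3) in [BGP, §1]. Linearity was known for graph products of cyclic groups [HW], for cactus groups of finite Coxeter type [Y], and for trickle groups on complete graphs [Go].
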